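\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem,booktabs,array}
\newcolumntype{P}[1]{>{\raggedright\arraybackslash}p{#1}}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{One twelfth is the degree threshold for bipancyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

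\begin{abstract}
We disprove the conjecture of Mitchem and Schmeichel that minimum degree of
order $\sqrt n$ makes a Hamiltonian bipartite graph with $n$ vertices in each
class bipancyclic, and we show that the true threshold is $(1/12+o(1))n$.
For the lower bound we construct Hamiltonian bipartite graphs with minimum
degree at least $\lfloor(n+10)/12\rfloor$ and no cycle of length $2n-2$.
The upper bound does not need Hamiltonicity: it gives every even cycle length
from $4$ to the circumference, and so replaces the constant $1/3$ in a theorem
of Hu and Sun by the best possible one. The proof studies the closed classes
of an alternating exchange along a long cycle. A two-gap certificate keeps
these classes apart, and a packing argument then bounds the length of the
cycle from below.
\end{abstract}

\maketitle

\section{Introduction}

For a finite simple graph $G$, let $\delta(G)$ be its minimum degree and let
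$c(G)$ be its \emph{circumference}, the length of a longest cycle. A
bipartite graph with $n$ vertices in each class is \emph{Hamiltonian} if
$c(G)=2n$. It is \emph{bipancyclic} if it has a cycle of each of the lengths
$4,6,\ldots,2n$.

Bondy~\cite{Bondy} began the study of conditions under which a Hamiltonian
cycle brings all shorter cycle lengths with it. Bipartite versions were
obtained by Schmeichel and Mitchem~\cite{SM} and by Entringer and
Schmeichel~\cite{EnS}. Incidence graphs of projective planes show that a
minimum degree of order $\sqrt n$ is needed to force even a $4$-cycle.
Mitchem and Schmeichel~\cite{MS} proposed that this order is also enough to
force all even lengths. We state their conjecture in the form recorded by
Sudakov and Verstra\"ete~\cite{SV}.

\begin{conjecture}[Mitchem--Schmeichel]\label{conj}
There is a constant $c>0$ such that every Hamiltonian bipartite graph with $n$
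vertices in each class and minimum degree at least $c\sqrt n$ is bipancyclic.
\end{conjecture}

Tian and Zang~\cite{TZ} proved that minimum degree greater than $2n/5+2$
suffices for large $n$. The best bound we know of is $n/3+4$, due to Hu and
Sun~\cite{HS}. They showed more generally that a bipartite graph with at most
$n$ vertices in each class and minimum degree at least $n/3+4$ has cycles of
all even lengths from $4$ to its circumference. Gould, Haxell and
Scott~\cite{GHS} proved that any linear minimum degree gives all these lengths
except for a bounded number at the top. Recently Zhan~\cite{Zhan} answered a
question of H\"aggkvist by constructing Hamiltonian graphs of order $N$ with
minimum degree about $N/15$ and no cycle of length $N-2$. Those graphs
contain triangles, so they do not decide Conjecture~\ref{conj}.

We show that the conjecture is false and find the asymptotically correct
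condition.

\begin{maintheorem}[The bipancyclicity threshold]\label{thm:main}\leavevmode
\begin{enumerate}
\item For every $n\ge14$ there is a Hamiltonian bipartite graph with $n$
vertices in each class, minimum degree at least $\lfloor(n+10)/12\rfloor$, and
no cycle of length $2n-2$.
\item Let $\eps>0$ and let $n$ be sufficiently large. If a bipartite graph
$G$ has at most $n$ vertices in each class and
\[
        \delta(G)\ge\Bigl(\frac1{12}+\eps\Bigr)n,
\]
then $G$ has cycles of all even lengths from $4$ to $c(G)$. In particular, if
$G$ is Hamiltonian, then it is bipancyclic.
\end{enumerate}
\end{maintheorem}

Part~(ii) is a case of the following theorem, in which the degree is compared
with the circumference.

\begin{theorem}[Degree against circumference]\label{thm:circ}
For every $\eps>0$ there is $\delta_0$ with the following property. If $G$ is
a bipartite graph with minimum degree $\delta\ge\delta_0$ and
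\[
        |V(G)|\le\delta/\eps,\qquad c(G)\le(24-\eps)\delta,
\]
then $G$ has cycles of all even lengths from $4$ to $c(G)$.
\end{theorem}

A Berge cycle of length $k$ in a hypergraph is a cycle of length $2k$ in its
incidence graph. Bailey, Hollars, Li and Luo~\cite{BHLL} applied the Hu--Sun
theorem through this correspondence, and Theorem~\ref{thm:circ} can be applied
in the same way.

\begin{corollary}[Berge cycles]\label{cor:berge}
Let $\eps>0$ and let $n$ be sufficiently large. Suppose that an $n$-vertex
hypergraph has at most $n/\eps$ edges, and that all its edge sizes and vertex
degrees are at least $(1/12+\eps)n$. If it has a Berge cycle of length $n$,
then it has Berge cycles of all lengths $2,\ldots,n$.
\end{corollary}

The method has parallels with two ideas in Shin's work on Berge
pancyclicity~\cite{Shin}. One is to examine everything that can be released
from a Hamiltonian cycle by alternating exchanges. The other is to open two
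gaps in the cycle and to let what is released at each gap repair the other.
In~\cite{Shin} the edges contain about half of the vertices, and the two ideas
are used separately. In our argument, a loose end created at one gap is carried
to the other by an exchange sequence of arbitrary finite length.

The individual exchanges are P\'osa rotations~\cite{Posa}. A rotation in the
wrong direction splits off a cycle, which we reattach with a blown-up
alternating cycle. Such blow-ups were used to control the number of cycles in
a $2$-factor by Buci\'c, Jahn, Pokrovskiy and Sudakov~\cite{BJPS}. The steps
are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.14}
\begin{tabular}{@{}P{0.36\linewidth}P{0.56\linewidth}@{}}
\toprule
Step & Tool\\
\midrule
Counterexamples (Section~\ref{sec:lower})
& Four colors and a family of nonnegative edge weights.\\
Shortening by two (Section~\ref{sec:gap})
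& Rotations in both directions; one-gap and two-gap certificates.\\
Reduction to four cores (Section~\ref{sec:cores})
& Missing cyclic distances and disjoint translates.\\
Exactly four cores (Section~\ref{sec:four})
& Comparison of two exchange processes.\\
\bottomrule
\end{tabular}
\caption{Plan of the proof.}\label{tab}
\end{table}

The constant arises as follows. Suppose that a nearly longest cycle cannot be
shortened by two. The exchange process has minimal closed classes, which we
call cores. Each core has at least about $\delta$ vertices, and each side of
the cycle contains at least two cores. Typical core vertices are at least four
steps apart along the cycle, so six cores need length $24\delta$. With fewer
cores an exchange sequence has fewer possible destinations, and this excludes
further distances. With exactly four cores the spacing rises to six, and the
length is again at least $24\delta$.

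We work in an ultraproduct, where all exceptional sets become null sets. For
this reason the proof gives no explicit value of $\delta_0$.

\section{Measure preliminaries}\label{sec:prelim}

The following theorem disposes of all but boundedly many lengths.

\begin{theorem}[Gould--Haxell--Scott~\cite{GHS}]\label{thm:GHS}
For every $\eps>0$ there is $q$ such that every sufficiently large graph $G$
with $\delta(G)\ge\eps|V(G)|$ has cycles of all even lengths in $[4,L-q]$,
where $L$ is the length of its longest even cycle.
\end{theorem}

\begin{setup}[Counterexample sequence]\label{setup}
The constants $\eps>0$ and $q$ are fixed. For each $i\ge1$, the bipartite graph
$G_i$ has minimum degree $\delta_i$, has a cycle $C_i$ of length $\ell_i$, and
has no cycle of length $\ell_i-2$. Moreover
\[
 \delta_i\to\infty,\qquad |V(G_i)|\le\delta_i/\eps,\qquad
 c(G_i)-q\le\ell_i\le(24-\eps)\delta_i.
\]
\end{setup}

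We assume this setup in the rest of this section and in
Sections~\ref{sec:gap}--\ref{sec:four}, and we shall derive a contradiction.

Fix a nonprincipal ultrafilter, and let $G$ and $C$ be the ultraproducts of the
$G_i$ and the $C_i$. Put
\[
        \Omega=V(G),\qquad V=V(C),\qquad O=\Omega\setminus V.
\]
Identify $V(C_i)$ with $\Z_{\ell_i}$ in cyclic order. Then $v+j$ and
$B+j$ are defined for $v\in V$, $B\subseteq V$ and $j\in\Z$. The even and the odd
vertices form the two \emph{sides} $X$ and $Y$ of $V$.

A subset of $\Omega^k$ is \emph{internal} if it is the ultraproduct of sets
$B_i\subseteq V(G_i)^k$. Give it the measure $\lim|B_i|/\delta_i^k$, the limit
being taken along the ultrafilter. This extends to a finite, complete,
countably additive measure $\mu$ on $\Omega^k$, the Loeb measure. We call a set
\emph{positive} if it is measurable and has positive measure. We use the
following standard facts; see \cite{Loeb,Keisler,ElS}.
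\begin{itemize}
\item Every positive set contains a positive internal set.
\item Products of measurable sets are measurable. Permutations of coordinates
and the shifts $v\mapsto v+j$ preserve measure.
\item Fubini's theorem holds: almost every section of a measurable subset of
$\Omega^k\times\Omega^l$ is measurable, and the measure of the set is the
integral of the measures of its sections.
\end{itemize}
Since $c(G_i)\ge\delta_i$, Setup~\ref{setup} gives
\begin{equation}\label{eq:budget}
 0<\mu(X)=\mu(Y)<12,\qquad \mu(N_G(v))\ge1\quad(v\in\Omega).
\end{equation}
The phrases \emph{almost disjoint} and \emph{almost contained} allow a null set
of exceptions.

A theorem of Erd\H{o}s~\cite{Erdos} says that, for fixed $k$, $s$ and
$\gamma>0$ and large $m$, any $\gamma m^k$ elements of $\{1,\ldots,m\}^k$
include a product of $k$ sets of size $s$. Applied to a positive internal
subset, it gives the next lemma.

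\begin{lemma}[Boxes]\label{lem:box}
For all $k$ and $s$, every positive subset of $\Omega^k$ contains a product of $k$
sets of size $s$.
\end{lemma}

The \emph{position} of $v=(v_i)\in V$ is
$\pi(v)=\lim v_i/\ell_i\in\mathbb R/\Z$. The map $\pi$ is measurable and
carries $\mu$ to a multiple of Lebesgue measure. In particular, the vertices
with a given position form a null set. Also $\pi(v+j)=\pi(v)$ for $j\in\Z$.
A measurable set $K\subseteq V$ \emph{surrounds} $v$ if
$K\cap\pi^{-1}(I)$ is positive for every nonempty open interval $I$ that has
$\pi(v)$ as an endpoint. This depends only on the position of $v$.

\begin{lemma}[Surrounding]\label{lem:surround}
A positive set $K\subseteq V$ surrounds almost every vertex of $K+j$, for each
$j\in\Z$.
\end{lemma}

\begin{proof}
We may take $j=0$. Consider the image under $\pi$ of the restriction of $\mu$
to $K$. The complement of its support is a countable union of disjoint open
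intervals. If $K$ does not surround $v$, then $\pi(v)$ lies in the closure of
one of them. The preimage of each such closure meets $K$ in a null set.
\end{proof}

A \emph{digraph} on a positive set $U\subseteq V$ is a measurable subset of
$U^2$, whose elements we call \emph{arrows}. A positive set $K\subseteq U$ is
\emph{closed} if the arrows from $K$ to $U\setminus K$ form a null set. It is
\emph{strong} if, for every partition of $K$ into positive sets $B$ and $B'$,
the arrows from $B$ to $B'$ form a positive set.

\begin{lemma}[Strong sets]\label{lem:strong}
Consider a digraph on $U$.
\begin{enumerate}
\item If almost every out-neighborhood has measure at least $\eta>0$, then
there is a closed strong set.
\item Two closed strong sets are almost disjoint or differ by a null set.
\item Almost every vertex of a strong set $K$ has a positive set of
in-neighbors in $K$.
\item If a strong set is partitioned into positive sets $B$ and $B'$, then for
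some $k\ge2$ the closed walks $(t_1,\ldots,t_k)$ with $t_1\in B$ and
$t_2\in B'$ form a positive subset of $V^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that every closed set has measure at least $\eta$. Put $U_1=U$, and
choose a closed set $U_{j+1}\subseteq U_j$ whose measure is within $1/j$ of the
infimum over all closed subsets of $U_j$. Then $K=\bigcap_jU_j$ is closed, and
all its closed subsets have measure $\mu(K)$. Hence $K$ is strong.

For (ii), let $K$ and $L$ be closed and strong. The arrows from $K\cap L$ to
$K\setminus L$ form a null set, so one of these two sets is null. The same
holds with $K$ and $L$ interchanged.

If (iii) fails, the exceptional vertices form a positive set. Splitting it by
position, we find a positive subset $B'$ of it for which $K\setminus B'$ is positive.
The arrows from $K\setminus B'$ to $B'$ form a null set, a contradiction.

For (iv), call the strong set $K$. We first show that, for any positive
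$A,A'\subseteq K$, the walks of some fixed length from $A$ to $A'$ form a
positive set. Put $A_1=A'$, and let $A_{j+1}$ consist of the vertices of $K$
with a positive set of out-neighbors in $A_j$. By induction and Fubini's
theorem, almost every vertex of $A_j$ starts a positive set of $j$-vertex walks
ending in $A'$. The arrows entering $\bigcup_jA_j$ from the rest of $K$ form a
null set. So this union is almost all of $K$, and some $A\cap A_j$ is
positive, as required.

By (iii) and the definition of a strong set, a positive set of vertices
$t\in B$ have both a positive out-neighborhood $A$ in $B'$ and a positive
in-neighborhood $A'$ in $K$. For each such $t$, the preceding paragraph gives a
length $k$ and a positive set of closed walks of the required kind with
$t_1=t$. There are countably many lengths, so Fubini's theorem gives (iv).
\end{proof}

\section{Below the threshold: a missing length}\label{sec:lower}

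This section is finite and independent of the others. Like Zhan's
construction~\cite{Zhan}, ours uses a few classes of vertices, arranged so
that a deletion next to one class moves a loose end to the following class.

Let $n\ge14$ and $k=\lfloor(n-2)/12\rfloor$. Take a cycle $C$ of length $2n$
with classes $X$ and $Y$. We use two \emph{low} colors $a,b$ and two
\emph{high} colors $A,B$. Starting at a vertex of $Y$, color $C$ by the word
\[
 b\,(Aa\underline{a}aAb)^k\;\;
 B\,(bA\underline{A}AbB)^k\;\;
 a\,(Bb\underline{b}bBa)^k\;\;
 A\,(aB\underline{B}BaA)^k\;\;
 (aA)^{n-12k-2}.
\]
The underlined vertices are the \emph{centers}. They are exactly the low
vertices of $X$ and the high vertices of $Y$. There are $k$ centers of each
color, and any two centers are at distance at least six on $C$. The seven
vertices within distance three of a center read
\begin{equation}\label{eq:windows}
 bAa\underline{a}aAb,\qquad BbA\underline{A}AbB,\qquad
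 aBb\underline{b}bBa,\qquad\text{or}\qquad AaB\underline{B}BaA.
\end{equation}
Let $\Gamma_n$ consist of $C$ together with all pairs $xy$ such that $x\in X$
and $y\in Y$ have the same color.

\begin{proposition}[The four-color graph]\label{prop:lower}
The graph $\Gamma_n$ has minimum degree at least $k+1$ and has no cycle of length
$2n-2$.
\end{proposition}

\begin{proof}
A center is adjacent to the $2k$ vertices that lie next to centers of its
color on $C$. Any other vertex is adjacent to the $k$ centers of its color,
and one of its neighbors on $C$ is not a center. Thus $\delta(\Gamma_n)\ge k+1$.

Call a real function $\phi$ on the colors \emph{monotone} if
\[
        \max\{\phi(a),\phi(b)\}\le\min\{\phi(A),\phi(B)\}.
\]
Regard a monotone $\phi$ as a function on vertices, and give each edge $xy$
with $x\in X$ the weight $w(xy)=\phi(x)-\phi(y)$. Edges outside $C$ have weight
zero. An edge of $C$ is monochromatic if it contains a center, and otherwise
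it joins a high vertex of $X$ to a low vertex of $Y$. So all weights are
nonnegative.

Suppose that a cycle $C'$ omits exactly two vertices, say $x_0\in X$ and
$y_0\in Y$. Every vertex of a cycle lies on two of its edges, so
\[
        w(C)-w(C')=2\phi(x_0)-2\phi(y_0).
\]
The left side is at least the total weight of the edges of $C$ that meet
$\{x_0,y_0\}$.

First suppose that $xy_0x_0y$ is a subpath of $C$. Its three edges have total
weight $\phi(x)-\phi(y)+2\phi(x_0)-2\phi(y_0)$. Hence $\phi(x)\le\phi(y)$ for
every monotone $\phi$. By \eqref{eq:windows}, the vertices $x$ and $y$ have
different colors, and $y$ is low if $x$ is low. If $x$ is high, let $\phi$ be
the indicator of its color. If $x$ is low, let $\phi$ be the indicator of its
color together with $A$ and $B$. In both cases $\phi(x)=1$ and $\phi(y)=0$, a
contradiction.

Now suppose that $x_0y_0$ is not an edge of $C$. Let $x,x'$ be the neighbors
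of $y_0$ on $C$, and let $y,y'$ be those of $x_0$. Adding the weights of the
four edges gives
\begin{equation}\label{eq:pairs}
        \phi(x)+\phi(x')\le\phi(y)+\phi(y').
\end{equation}
At most one of $x,x'$ is low, and at most one of $y,y'$ is high. Taking
$\phi=\1_{\{A,B\}}$ shows that each pair contains a center. By
\eqref{eq:windows}, the colors of $x,x'$ are $\{a,A\}$ or $\{b,B\}$, and those
of $y,y'$ are $\{A,b\}$ or $\{B,a\}$. These lists are preserved by
interchanging $a$ with $b$ and $A$ with $B$, so assume that $x,x'$ have colors
$\{a,A\}$. Against $\{A,b\}$, the function $\1_{\{a,A,B\}}$ violates
\eqref{eq:pairs}. Against $\{B,a\}$, the function $\1_{\{A\}}$ does.
\end{proof}

\section{The two-gap exchange certificate}\label{sec:gap}

We return to the ultraproduct of Section~\ref{sec:prelim}.

\subsection{Bridges and configurations}

Two distinct vertices of $V$ are joined by a \emph{bridge of length one} if
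they are adjacent in $G$. They are joined by a \emph{bridge of length two} if
their common neighbors in $O$ form a positive set. Let $N(v)\subseteq V$ be the
set of vertices joined to $v$ by a bridge. The set of bridges is a countable
union of internal sets, so it and every $N(v)$ are measurable.

Call $v\in V$ \emph{exposed} if $N_G(v)\cap O$ is positive, and \emph{rich} if
$N(v)$ meets one of the two sides in a set of measure at least $1$. When the
cycles $C_i$ are Hamiltonian, all bridges have length one and the next lemma is
trivial.

\begin{lemma}[Bridge supply]\label{lem:supply}\leavevmode
\begin{enumerate}
\item Every positive set of exposed vertices spans a positive set of bridges.
\item Almost every vertex of $V$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a positive set of exposed vertices. The edges of $G$ between $B$ and
$O$ form a positive set. By the Cauchy--Schwarz inequality, so do the paths
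$uwv$ with $u,v\in B$ and $w\in O$. Fubini's theorem now gives (i).

For (ii), let $O_1$ be the set of $w\in O$ for which both $N_G(w)\cap V$ and
$N_G(w)\cap O$ are positive. We claim that $O_1$ is null. Otherwise there are
$\gamma>0$ and a positive set $O_2\subseteq O_1$ on which both neighborhoods
have measure at least $\gamma$. Put $p=\lceil48/\gamma\rceil$ and choose an
integer $s>p^2+q$. By Lemma~\ref{lem:box}, $G[O]$ contains a copy of
$K_{s,s}$ with one class in $O_2$.

Take $p$ vertices of this class. Their neighborhoods in $V$ have total measure
at least $48$, while $\mu(V)<24$. So two of them, $w$ and $w'$, have a common
neighborhood in $V$ of measure greater than $24/\binom p2>48/p^2$. Its
translates by $1,\ldots,p^2$ cannot be disjoint. Hence two common neighbors are
joined by an arc of $C$ of length at most $p^2$. Replace this arc by a path of
length $2s$ whose interior runs from $w$ to $w'$ in the $K_{s,s}$. This
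lengthens $C$ by more than $q$, contrary to Setup~\ref{setup}. The claim
follows.

If $w\in O\setminus O_1$, then $N_G(w)\cap V$ is null or has measure at least
$1$. Therefore $\mu(N_G(w)\cap V)\ge1$ for almost every edge $vw$ from $V$ to $O$.
Also, by the definition of a bridge, the paths $vwu$ with $v\in V$, $w\in O$ and
$u\in V\setminus N(v)$ form a null set. By Fubini's theorem, almost every
exposed vertex $v$ thus has a neighbor $w\in O$ such that $N_G(w)\cap V$ has
measure at least $1$ and is almost contained in $N(v)$. Such a vertex $v$ is
rich. Unexposed vertices are rich by \eqref{eq:budget}.
\end{proof}

Call $v$ \emph{good} if $v+j$ is rich for every $j\in\Z$. Almost every vertex
is good, and shifts preserve goodness.

A \emph{configuration} is a graph with all degrees $1$ or $2$ that is obtained
from $C$ by deleting finitely many vertices and edges and adding finitely many
bridges. It consists of finitely many arcs of $C$ joined by bridges. We regard
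each arc as connected, as it is in the finite graphs. Thus a configuration has
finitely many components, and each is a path or a cycle.

The \emph{defect} of a configuration is the number of edges of $C$ that were
lost, minus the total length of the added bridges. Finitely many bridges of
length two can be routed through distinct vertices of $O$. Since $G_i$ has no
cycle of length $\ell_i-2$, it follows that
\begin{equation}\label{eq:nocycle}
        \text{no configuration of defect $2$ is a single cycle.}
\end{equation}
A vertex is \emph{marked} in a configuration if it is incident with a lost edge
or an added bridge. It is \emph{fresh} if no marked vertex has the same
position. Almost every vertex is fresh.

\subsection{Exchanges}

Fix a side $Q\in\{X,Y\}$. For $t\in V$ and $\sigma\in\{+1,-1\}$, put
\[
 \rho(t)=\begin{cases}1,&t\notin Q,\\2,&t\in Q,\end{cases}
 \qquad t^\sigma=t+\sigma\rho(t).
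\]
The two vertices $t^\sigma$ lie in $Q$ and are the \emph{exits} of $t$. To
\emph{open the gap} $(t,\sigma)$ is to delete the edges and the interior of the
arc of length $\rho(t)$ from $t$ to $t^\sigma$. Any bridge from $Q$ to $t$ also has
length $\rho(t)$. So opening a gap at $t$ and adding such a bridge leaves the
defect unchanged.

The \emph{exchange digraph} $D_Q$ on $V$ has an arrow $t\to t'$ whenever
$t'\in N(u)$ for some exit $u$ of $t$. A strong set of $D_Q$ is said to have
\emph{type} $Q$. A vertex $u\in Q$ \emph{sees} such a set $K$ if $N(u)\cap K$
is positive.

\begin{lemma}[Reattaching a cycle]\label{lem:merge}
Let a configuration $F$ consist of one path and one cycle, and suppose that
both meet a strong set $K$, of either type, in positive sets. Then some
configuration is a single path, has the same ends and defect as $F$, and
agrees with $F$ at every vertex that is not fresh in $F$.
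\end{lemma}

\begin{proof}
Take exits with respect to the type of $K$. Lemma~\ref{lem:strong}(iv) gives a
positive set of closed walks $(t_1,\ldots,t_k)$ with $t_1$ on the path and
$t_2$ on the cycle. In almost all of them the vertices are fresh and have
distinct positions. By countable additivity we may pass to a positive subset
on which, for every $j$ modulo $k$,
\begin{itemize}
\item the side of $t_j$ is fixed;
\item $t_{j+1}\in N(t_j^{\sigma_j})$ for a fixed sign $\sigma_j$;
\item $\pi(t_j)\in I_j$, where $I_1,\ldots,I_k$ are fixed disjoint closed
intervals with rational endpoints that contain no position of a marked vertex.
\end{itemize}
Apply Lemma~\ref{lem:box} with $s=3$. From the $j$th factor keep the two outer
vertices $a_j,b_j$, in the order of $C$ within $\pi^{-1}(I_j)$. They are at
least four steps apart. Hence the $2k$ gaps $(a_j,\sigma_j)$ and
$(b_j,\sigma_j)$ are vertex-disjoint. Open all of them.

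All four bridges between $\{a_j^{\sigma_j},b_j^{\sigma_j}\}$ and
$\{a_{j+1},b_{j+1}\}$ exist. For every $j$, add a perfect matching $M_j$ between
these two pairs. Any choice gives a configuration with the same defect as $F$
and the same two vertices of degree one. Choose the matchings so that the
number of components is least.

The two bridges of $M_j$ lie in the same component. Otherwise one of their two
components is a cycle, and replacing $M_j$ by the other matching unites them.
Next, the arc between the two gaps in $\pi^{-1}(I_j)$ is intact, and it joins
a vertex of $M_j$ to a vertex of $M_{j-1}$. Thus all the matchings lie in one
component. Both components of $F$ were cut, so every remaining piece of $F$
ends at a vertex of some $M_j$. The new configuration is therefore connected.
\end{proof}

For a good vertex $z$ and an integer $r$, the \emph{end set} $R(z,r)$ consists
of the good vertices $u$ such that some configuration of defect $r$ is a path
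from $z$ to $u$. It lies on the side of $z$ if $r$ is even, and on the other
side if $r$ is odd. Deleting an arc of length $r$ shows that
\begin{equation}\label{eq:basic}
        z\pm r\in R(z,r)\qquad(r\ge1).
\end{equation}
Also $u\in R(z,r)$ if and only if $z\in R(u,r)$.

End sets are measurable. Indeed, for each $j$, consider the paths with at most
$j$ marked vertices in which every bridge of length two is witnessed by at
least $\delta_i/j$ common neighbors. Their ends form an internal set, and
$R(z,r)$ is the set of good vertices in the union of these sets.

\begin{lemma}[Rotations]\label{lem:rot}
Let $u\in R(z,r)$, and take exits with respect to the side $Q$ of $u$.
\begin{enumerate}
\item There is a sign $\sigma(t)$, which is a step function of $\pi(t)$, such
that $t^{\sigma(t)}\in R(z,r)$ for almost every $t\in N(u)$.
\item If $K$ is a strong set of either type, then almost every $t\in N(u)$ that
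is surrounded by $K$ satisfies
\begin{equation}\label{eq:both}
 t^\sigma\in R(z,r)\quad\text{and}\quad t^\sigma+\sigma\in R(z,r+1)
 \qquad\text{for both signs }\sigma.
\end{equation}
\item If $u$ sees a strong set $K$ of type $Q$, then almost every $t\in K$
satisfies \eqref{eq:both}.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a path of defect $r$ from $z$ to $u$, and let $t\in N(u)$ be good
and fresh. Add the bridge $ut$ and open a gap $(t,\sigma)$. If the gap leads from
$t$ towards $u$ along $P$, the result is a path of defect $r$ from $z$ to
$t^\sigma$. The sign for which this happens is constant between consecutive
positions of marked vertices. This proves (i).

For the other sign, the result is a path from $z$ to $t^\sigma$ together with a
cycle through $t$ and $u$. Of the two arcs adjoining the gap, one belongs to the
path and the other to the cycle. If $K$ surrounds $t$, both arcs meet $K$ in
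positive sets, because $t$ is fresh. Lemma~\ref{lem:merge} then gives a path of
defect $r$ from $z$ to $t^\sigma$. For either sign, the last edge of the path joins
$t^\sigma+\sigma$ to $t^\sigma$. Deleting $t^\sigma$ completes the proof of (ii).

For (iii), let $B$ be the set of $t\in K$ that satisfy \eqref{eq:both}. It is
positive by (ii) and Lemma~\ref{lem:surround}. If $t\in B$, then (ii) applies
with either exit of $t$ in place of $u$. So almost every out-neighbor of $t$ in
$K$ belongs to $B$. As $K$ is strong, $K\setminus B$ is null.
\end{proof}

\subsection{One gap and two gaps}

\begin{lemma}[One-gap certificate]\label{lem:onegap}
Let $K$ be a strong set of $D_Q$. For almost every $z\in K$, no vertex of
$R(z,\rho(z)+2)$ sees $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:strong}(iii), we may assume that $z$ is good and has a positive
set of in-neighbors in $K$. The set $R=R(z,\rho(z)+2)$ lies in $Q$. If one of
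its vertices sees $K$, then by Lemma~\ref{lem:rot}(iii) some in-neighbor of $z$
has both exits in $R$. One of these exits is joined to $z$ by a bridge, which
has length $\rho(z)$. This bridge closes a path of defect $\rho(z)+2$ into a
cycle of defect $2$, contrary to \eqref{eq:nocycle}.
\end{proof}

\begin{definition}[Cores and hubs]\label{def:hub}
A \emph{core} is a closed strong set of $D_X$ or of $D_Y$. A \emph{hub} is a
strong set $K$ of $D_X$ or of $D_Y$ such that, for almost every $t\in K$ and
each exit $u$ of $t$,
\begin{enumerate}
\item $u$ sees $K$;
\item almost every vertex of $N(u)$ that is surrounded by $K$ lies in $K$.
\end{enumerate}
We identify cores, or hubs, that differ by a null set.
\end{definition}

If $K$ is a core, then for almost every $t\in K$ each exit $u$ is rich and
$N(u)$ is almost contained in $K$. Hence every core is a hub and has measure at
least $1$.

\begin{lemma}[A hub lies on one side]\label{lem:side}
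If $K$ is a hub of type $Q$, then $K\cap Q$ is null.
\end{lemma}

\begin{proof}
Fix a sign $\sigma$ and put $K^\sigma=\{t^\sigma:t\in K\}$. For almost every
$t\in K$ with $t^\sigma\in K$, the exit $t^\sigma+2\sigma$ of $t^\sigma$ sees
$K$. This exit lies in $R(t,\rho(t)+2)$ by \eqref{eq:basic}. So
Lemma~\ref{lem:onegap} shows that $K^\sigma\cap K$ is null.

Almost every vertex of $K^\sigma$ is surrounded by $K$. By
Definition~\ref{def:hub}(ii), the bridges spanned by $K^\sigma$ therefore form
a null set. Lemma~\ref{lem:supply}(i) shows that almost every vertex of
$K^\sigma$ is unexposed, and so has no bridge to $Q$. This holds for both signs.
Thus the arrows from $K$ to $K\cap Q$ form a null set, and
Lemma~\ref{lem:strong}(iii) finishes the proof.
\end{proof}

From now on we discard this null set. A hub $K$ then lies on one side, and the
exits of $t\in K$ are $t\pm1$. Lemma~\ref{lem:onegap} says that
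\begin{equation}\label{eq:onegap}
 \text{for almost every $z\in K$, no vertex of $R(z,3)$ sees $K$.}
\end{equation}

A vertex $u$ on the side opposite to $K$ \emph{forces} $K$ if every end set
containing $u$ contains a vertex that sees $K$. In particular, $u$ forces $K$ if it
sees $K$. For hubs $K$ and $L$ on opposite sides, write $K\Rightarrow L$ if the set
\[
        \{z\in K: z+2\text{ or }z-2\text{ forces }L\}
\]
is not null. We do not need this set to be measurable.

\begin{proposition}[Two-gap certificate]\label{prop:twogap}
No two hubs on opposite sides satisfy both $K\Rightarrow L$ and
$L\Rightarrow K$.
\end{proposition}

\begin{proof}
Suppose that both relations hold. Choose a good vertex $z\in K$ that satisfies
\eqref{eq:onegap} and for which $z+2$ or $z-2$ forces $L$. Both of these
vertices lie in $R(z,2)$; this is the first gap. Hence some vertex of $R(z,2)$
sees $L$. By Lemma~\ref{lem:rot}(iii),
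\[
        w\pm2\in R(z,3)\qquad\text{for almost every }w\in L;
\]
this is the second gap. Since $L\Rightarrow K$, one of these vertices forces
$K$. So some vertex of $R(z,3)$ sees $K$, contrary to the choice of $z$.
\end{proof}

\section{Cores and their spacing}\label{sec:cores}

\subsection{Reaching a core}

The following lemma is used here with $R_1=R_2$, and in
Section~\ref{sec:four} with two different end sets.

\begin{lemma}[Hub extraction]\label{lem:extract}
Let $R_1,R_2\subseteq Q$ be end sets with $W=R_1\cap R_2\ne\varnothing$. Take exits
with respect to $Q$, and let $U$ be the set of vertices with at least one exit in
$W$. Suppose that, for some $\eta>0$,
\[
        \mu(N(u)\cap U)\ge\eta\qquad\text{for every }u\in W.
\]
Then there is a hub $K$ on the side opposite to $Q$ with the following
property. For almost every $t\in K$, each exit $u$ of $t$ lies in $W$, and
$N(u)\cap U$ is almost contained in $K$.
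\end{lemma}

\begin{proof}
The set $U$ is positive. Define a digraph on $U$ by putting $t\to t'$ when
$t'\in N(u)$ for an exit $u\in W$ of $t$. Every out-neighborhood has measure at
least $\eta$, so Lemma~\ref{lem:strong}(i) gives a closed strong set $K$. This
digraph is contained in $D_Q$, so $K$ is also strong in $D_Q$.

Since $K$ is closed, some vertex of $W$ sees it. Apply
Lemma~\ref{lem:rot}(iii) to $R_1$ and to $R_2$. It follows that, for almost
every $t\in K$, each exit $u$ lies in $W$. Closedness now shows that
$N(u)\cap U$ is almost contained in $K$; in particular, $u$ sees $K$.

Finally, apply Lemma~\ref{lem:rot}(ii) to $R_1$ and to $R_2$. Almost every
vertex of $N(u)$ that is surrounded by $K$ has its exits in $W$. Such vertices lie
in $U$, so almost all of them lie in $K$. Thus $K$ is a hub of type $Q$, and
Lemma~\ref{lem:side} places it on the opposite side.
\end{proof}

\begin{lemma}[Existence of cores]\label{lem:reach}
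Every nonempty end set contains a vertex that sees a core. Each side contains
at least two cores.
\end{lemma}

\begin{proof}
Let $R$ be a nonempty end set, and take $R_1=R_2=R$ in
Lemma~\ref{lem:extract}. By Lemma~\ref{lem:rot}(i), $N(u)$ is almost contained
in $U$ for every $u\in R$. So the hypothesis holds with $\eta=1$, and the
resulting hub is closed in $D_Q$. It is a core, and it is seen by a vertex of $R$.

For any good $z$, the set $R(z,3)$ is nonempty, so one of its vertices sees a
core on the side of $z$. Hence each side contains a core $K$. Choosing $z\in K$
as in \eqref{eq:onegap} gives a second core on that side.
\end{proof}

\subsection{Missing distances}

Two sets $K,L\subseteq V$, possibly equal, \emph{miss distance $j$} if
$K\cap(L+j)$ and $K\cap(L-j)$ are both null.

\begin{lemma}[Short distances]\label{lem:short}\leavevmode
\begin{enumerate}
\item Every hub misses distances $2$ and $4$ with itself.
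\item Hubs on opposite sides miss distances $1$ and $3$.
\item Distinct cores on the same side miss distances $0$ and $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), suppose that $z,z+j\in K$ for a positive set of $z$, where
$j\in\{2,4\}$. The vertex $z+3$ is an exit of $z+j$. For almost all these $z$ it
therefore sees $K$ and lies in $R(z,3)$, contrary to \eqref{eq:onegap}.

For (ii), suppose that $z\in K$ and $w=z+j\in L$ for a positive set of $z$,
where $j\in\{1,3\}$. Then $z+2$ is an exit of $w$, and $w-2$ is an exit of $z$.
Hence $K\Rightarrow L$ and $L\Rightarrow K$, contrary to
Proposition~\ref{prop:twogap}. For the opposite direction, interchange $K$ and
$L$.

For (iii), the two cores are almost disjoint by Lemma~\ref{lem:strong}(ii).
Almost every vertex lying between a vertex of one and a vertex of the other has
its neighborhood almost contained in both cores. Such a vertex is not rich, so
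these vertices form a null set.
\end{proof}

When a side has only two cores, we can first see which of them an exchange
sequence reaches, and only then choose the second gap.

\begin{lemma}[Distance four]\label{lem:dist4}
If a side contains exactly two cores, then they miss distance $4$.
\end{lemma}

\begin{proof}
Let $T_1,T_2\subseteq X$ be the two cores. By symmetry it is enough to show that
\[
        B=\{v\in X:v-2\in T_1,\ v+2\in T_2\}
\]
is null. Suppose that it is positive. Almost all its vertices are rich, so
by Fubini's theorem there is a good vertex $z$ with $N(z)\cap B$ positive.

Put $r=2$ if $z\in Y$, and $r=3$ if $z\in X$. Then $R(z,r)$ is a nonempty
subset of $Y$. By Lemma~\ref{lem:reach}, it contains a vertex $u$ that sees
$T_h$ for some $h\in\{1,2\}$.

Now keep $u$ fixed and rotate at $z\in R(u,r)$. The core $T_1$ surrounds almost
every vertex of $B$, so Lemma~\ref{lem:rot}(ii) gives
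\[
        v\pm2\in R(u,3)\qquad\text{for almost every }v\in N(z)\cap B.
\]
Here we use the second assertion of \eqref{eq:both} if $z\in Y$, and the first
if $z\in X$. Thus $u\in R(w,3)$ for a positive set of $w\in T_h$. This
contradicts \eqref{eq:onegap}.
\end{proof}

Distinct cores are almost disjoint and have measure at least $1$, so there are
finitely many. Let $T$ be the union of the cores in $X$, and let $S$ be the union of
the cores in $Y$. Put
\begin{equation}\label{eq:Z}
        Z=(T-2)\cup T\cup(T+2)\cup(S-1)\cup(S+1)\subseteq X.
\end{equation}

\begin{proposition}[Reduction to four cores]\label{prop:fourcores}
Each side contains exactly two cores, and $\mu(Z)\ge10$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:short}, the subsets $T$, $T+2$, $S-1$ and $S+1$ of $X$ are
pairwise almost disjoint. Hence $2\mu(T)+2\mu(S)<12$, and there are at most
five cores. By Lemma~\ref{lem:reach}, one side contains exactly two; by symmetry
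suppose that it is $X$.

By Lemmas~\ref{lem:short} and~\ref{lem:dist4}, the five sets in \eqref{eq:Z}
are now pairwise almost disjoint. Therefore
\[
        12>\mu(Z)=3\mu(T)+2\mu(S)\ge6+2\mu(S).
\]
So $\mu(S)<3$, and $Y$ also contains exactly two cores. The same display gives
$\mu(Z)\ge10$.
\end{proof}

\section{The remaining distance}\label{sec:four}

Write $T_1,T_2\subseteq X$ and $S_1,S_2\subseteq Y$ for the four cores. We aim to
exclude distance five. The difficulty is that the core reached from an end $u$
might depend on the path that ends at $u$. The next proposition rules this out.
If two paths ending at $u$ led to different cores, the vertices at which their
rotations disagree would take up too much of the cycle.

\begin{proposition}[Every vertex forces a core]\label{prop:force}
Every vertex forces at least one of the two cores on the opposite side.
\end{proposition}

\begin{proof}
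By symmetry, suppose that a vertex of $X$ forces neither $S_1$ nor $S_2$. It
lies in end sets $R_1,R_2\subseteq X$ such that no vertex of $R_h$ sees $S_h$,
for $h=1,2$. Put $W=R_1\cap R_2$. Take exits with respect to $X$, and let $U$ be
the set of vertices with an exit in $W$.

Every $u\in W$ is rich. Let $N_0(u)$ be the intersection of $N(u)$ with a side,
chosen so that $\mu(N_0(u))\ge1$. Put $B_u=N_0(u)\setminus U$, and let
$\widehat B_u\subseteq X$ be the set of all exits of vertices of $B_u$. We
claim that
\begin{gather}
 \mu(\widehat B_u)\ge2\mu(B_u),\label{eq:double}\\
 \widehat B_u\cap(K+j)\text{ is null for every hub $K$ and every }j\in\Z.
 \label{eq:away}
\end{gather}

Let $\sigma_1,\sigma_2$ be the sign functions given by Lemma~\ref{lem:rot}(i)
for $u\in R_1$ and for $u\in R_2$. No vertex of $B_u$ has an exit in $W$. So, for
almost every $t\in B_u$,
\[
        t^{\sigma_1(t)}\in R_1\setminus R_2,\qquad
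        t^{\sigma_2(t)}\in R_2\setminus R_1.
\]
The set $B_u$ lies on one side. Over each interval of positions on which
$\sigma_h$ is constant, the map $t\mapsto t^{\sigma_h(t)}$ is therefore a single
shift, and it preserves positions. Hence both images of $B_u$ have measure
$\mu(B_u)$. They are almost disjoint, which proves \eqref{eq:double}.

Next let $K$ be a hub. By Lemma~\ref{lem:rot}(ii) for $R_1$ and for $R_2$, almost
every vertex of $N(u)$ that is surrounded by $K$ belongs to $U$. Thus $K$
surrounds only a null subset of $B_u$, and hence only a null subset of
$\widehat B_u$. Lemma~\ref{lem:surround} gives \eqref{eq:away}.

Write $\mu(X)=12-2\eta$, where $\eta>0$. By \eqref{eq:away}, the sets $Z$ and
$\widehat B_u$ are almost disjoint. Proposition~\ref{prop:fourcores} and
\eqref{eq:double} now give $\mu(B_u)\le1-\eta$. Consequently
$\mu(N(u)\cap U)\ge\eta$ for every $u\in W$.

Let $K\subseteq Y$ be the hub supplied by Lemma~\ref{lem:extract}. The sets
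$K\pm1$ are almost contained in $W$, and there is $u\in W$ such that $N(u)\cap U$
is almost contained in $K$. For this $u$,
\[
        \mu(K)+\mu(B_u)\ge\mu(N_0(u))\ge1.
\]
We check that the four subsets $Z$, $K-1$, $K+1$ and $\widehat B_u$ of $X$ are
pairwise almost disjoint. For $\widehat B_u$ this is \eqref{eq:away}. By
Lemma~\ref{lem:short}(i) and~(ii), the sets $K-1$ and $K+1$ are almost disjoint
from each other and from $T-2$, $T$ and $T+2$. They are also almost disjoint from
$S\pm1$, because almost every vertex of $S\pm1$ sees $S_1$ or $S_2$, and no
vertex of $W$ does. It follows that
\[
        \mu(X)\ge10+2\mu(K)+2\mu(B_u)\ge12,
\]
contrary to \eqref{eq:budget}.
\end{proof}

\begin{corollary}[Distance five]\label{cor:dist5}
The sets $T$ and $S$ miss distance $5$.
\end{corollary}

\begin{proof}
Otherwise, after renumbering the cores, there are a sign $\sigma$ and a positive
set of $z\in T_1$ with $w=z+5\sigma\in S_1$. For almost all these $z$, the vertex
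$z+3\sigma$ lies in $R(z,3)$, and so by \eqref{eq:onegap} it does not force $T_1$.
By Proposition~\ref{prop:force} it forces $T_2$. Since $z+3\sigma=w-2\sigma$, we
obtain $S_1\Rightarrow T_2$. The same argument for $w-3\sigma=z+2\sigma$ gives
$T_1\Rightarrow S_2$.

Proposition~\ref{prop:force} also shows that every core $K$ satisfies
$K\Rightarrow L$ for some core $L$ on the opposite side.
Proposition~\ref{prop:twogap} excludes $T_2\Rightarrow S_1$ and
$S_2\Rightarrow T_1$. Hence $T_2\Rightarrow S_2$ and $S_2\Rightarrow T_2$,
which contradicts that proposition once more.
\end{proof}

\section{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Suppose that the theorem fails for some $\eps$, and take counterexamples $G_i$
whose minimum degrees tend to infinity. Let $\ell_i-2$ be the largest even
number in $[4,c(G_i)]$ that is not a cycle length of $G_i$. Then $G_i$ has a
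cycle of length $\ell_i$. By Theorem~\ref{thm:GHS}, we have
$\ell_i\ge c(G_i)-q$ for all large $i$. So Setup~\ref{setup} holds.

By Proposition~\ref{prop:fourcores}, each side has exactly two cores. By
Lemmas~\ref{lem:short} and~\ref{lem:dist4}, the set $S$ misses distances $2$ and
$4$ with itself. By Lemma~\ref{lem:short} and Corollary~\ref{cor:dist5}, the sets
$S$ and $T$ miss distances $1$, $3$ and $5$. Therefore $S+3\subseteq X$ is almost
disjoint from the set $Z$ in \eqref{eq:Z}, and
\[
        \mu(X)\ge\mu(Z)+\mu(S)\ge10+2=12.
\]
This contradicts \eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is Proposition~\ref{prop:lower}, since
$k+1=\lfloor(n+10)/12\rfloor$. In part~(ii),
\[
        c(G)\le|V(G)|\le2n\le\frac{24}{1+12\eps}\,\delta(G),
\]
so Theorem~\ref{thm:circ} applies with a suitable constant in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:berge}]
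The incidence graph has at most $(1+1/\eps)n$ vertices, minimum degree at least
$(1/12+\eps)n$, and circumference $2n$. Theorem~\ref{thm:circ} gives cycles of
lengths $4,6,\ldots,2n$ in it.
\end{proof}

\section{Concluding remarks}

The graphs $\Gamma_n$ attain the final count with equality. In the limit their cores
are the four color classes of centers, the centers are six steps apart, and
\[
        a\Rightarrow A\Rightarrow b\Rightarrow B\Rightarrow a.
\]
This is the shortest directed cycle that alternates between the sides and is
allowed by the two-gap certificate.

Let $b(n)$ be the least minimum degree that makes every Hamiltonian bipartite
graph with $n$ vertices in each class bipancyclic. Theorem~\ref{thm:main} gives
\[
 \left\lfloor\frac{n+22}{12}\right\rfloor\le b(n)\le\frac n{12}+o(n)
 \qquad(n\ge14).
\]
We have not determined the lower-order term. In particular, we do not know
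whether $b(n)=n/12+O(1)$.

\end{document}
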